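\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{paragr}[subsubsection]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\oo}{\ensuremath{\omega}}
\newcommand{\ook}[1]{\ensuremath{(\omega,#1)}}
\newcommand{\oCat}{\mathbf{Cat}_{\omega}}
\newcommand{\opCat}[1]{\mathbf{Cat}_{\omega,#1}}
\newcommand{\Term}{\mathbf{1}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\Hop}[1]{\Ho^{#1,\mathrm{pol}}}
\newcommand{\Hopol}{\Ho^{\mathrm{pol}}}
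\newcommand{\comp}[1]{\ast_{#1}}
\newcommand{\pcat}{\vec{\pi}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ee}{\mathbf{e}}

\title{Undecidability in polygraphic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every finite presentation of a group $G$ we attach, effectively, a
finite strict $4$-category whose sixth polygraphic homology group is
$\Ho_2(G\times\Z)$. This holds for resolutions in strict \oo-categories
and in strict \ook k-categories for all $k\geq 4$. Consequently, no
algorithm computes the polygraphic homology of a finite higher category
from its composition tables. We deduce that it is undecidable whether two
finite strict $6$-categories are equivalent in the folk model structure.
The proofs rest on a finite $4$-polygraph in which the exchange rule alone
produces a category with classifying space $K(G\times\Z,1)$.
\end{abstract}

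\maketitle

\section{Introduction}\label{sec:intro}

Every strict \oo-category $C$ can be resolved by a free one: there is a
polygraph $P$ and a trivial fibration $P^*\to C$ for the folk model
structure~\cite{LMW}. Abelianizing $P^*$ gives a chain complex with one
basis element for each generator. Its homology does not depend on $P$, and
is M\'etayer's \emph{polygraphic homology} $\Hopol_*(C)$~\cite{Met}. When
the cells of $C$ above dimension $k$ are invertible, one may use
resolutions with the same property. The resulting groups $\Hop k_*(C)$ are
studied by Guetta and M\'etayer in~\cite{GM}; the original theory is the
case $k=\oo$.

This definition is not a method of calculation. Even if $C$ is finite,
$P^*$ is usually infinite, and to extend a partial resolution one must
understand all its pairs of parallel cells. For $1$-categories a comparison
theorem removes the difficulty: polygraphic homology is the homology of the
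nerve. This was proved for monoids by Lafont and M\'etayer~\cite{LM}, for
categories by Guetta~\cite{Gue}, and for every $k\geq1$ in~\cite{GM}; see
also~\cite{GuM} for $k=1$. In higher dimensions the Street nerve does not
give the right answer, as the $2$-category $\B^2\mathbb N$ shows. This
example, due to Ara and Maltsiniotis, is discussed in~\cite{Gthese}. One
may still hope for another nerve, or for a standard complex playing the
role of the bar construction. An effective description of this kind would
give a positive answer to the following question.
\begin{quote}
\emph{Can the polygraphic homology of a finite strict $n$-category be
calculated from its composition tables?}
\end{quote}
We show that it cannot, and that the obstruction affects the folk homotopy
theory itself. Our results are as follows.
\begin{itemize}
\item From a finite presentation of a group $G$ one can construct a finite
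$4$-category $C_G$ such that, for all $4\leq k\leq\oo$,
\[
  \Hop k_6(C_G)\cong \Ho_2(G)\oplus\Ho_1(G)
\]
(Theorem~\ref{thm:homology}). Hence $\Hop k_6$, and in particular
$\Hopol_6$, is not computable on finite $4$-categories
(Corollary~\ref{cor:uncomputable}).
\item No algorithm decides whether two finite strict $6$-categories are
connected by a zigzag of weak equivalences (Theorem~\ref{thm:equiv}).
\item Some equivalent finite $6$-categories are not connected by any zigzag
of weak equivalences between finite \oo-categories
(Corollary~\ref{cor:zigzag}).
\end{itemize}

The point of these statements is the word \emph{finite}. For finitely
\emph{presented} $1$-categories, homology is already uncomputable, by
Gordon's theorem on $\Ho_2$ of finitely presented groups~\cite{Gor}. For a
finite $n$-category, on the other hand, the Street nerve has finitely many
simplices in each degree and computable homology. Equivalence of finite
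$2$-categories is decidable by a search among pseudofunctors
(see~\cite{Lack}). Moreover, free \oo-categories on finite polygraphs have
a decidable word problem~\cite{Mak}.

The source of undecidability is the exchange rule. It imposes equations on
the cells of a free higher category, and a resolution has no generators
for these equations. We make them present an arbitrary group. There are
three steps.

First, if a category $X$ is made contractible by freely adjoining cells,
then the third cohomology of the resulting abelianized complex is
$\Ho^2(X)$. Second, we build a finite directed cubical complex whose path
category $X$ has classifying space $K(G\times\Z,1)$. Third, we realize $X$
as a component of a hom-category in a free $4$-category on a finite
polygraph, in such a way that only finitely many cells lie outside $X$.
The $4$-category $C_G$ is obtained by crushing $X$ to a point.

Several ideas in the last two steps come from elsewhere. Complements of
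boxes in a torus are the standard geometric models of concurrent
programs~\cite{FGHMR}, and Ziemia\'nski~\cite{Zie} showed that the
execution spaces of such programs realize all finite complexes. Inverting
a central arrow divisible by every generator is Garside's
device~\cite{Gar}. That cyclic dependencies between $3$-cells obstruct
composition and exchange is known from the theory of pasting
diagrams~\cite{For,Had}. None of the theorems in these five references is
used below.

\subsection*{Organization of the paper}
Section~\ref{sec:basics} fixes the terminology. The three steps above
occupy Sections~\ref{sec:collapse}, \ref{sec:path} and~\ref{sec:real};
the first is independent of the other two. Section~\ref{sec:undec} proves
the main results.

\subsection*{AI disclosure}
This paper, including its mathematical content, was produced by
Anthropic's Claude.

\section{Basic notions}\label{sec:basics}

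\subsection{Polygraphic homology and cohomology}

\begin{paragr}
All higher categories are strict; our general reference is~\cite{book}.
Composites are written in diagrammatic order, and a cell is identified
with its iterated identities when it is composed with higher cells. An
\oo-category is \emph{finite} if it has finitely many non-identity cells.
As an input to an algorithm, it is given by its source, target, identity
and composition tables. For parallel $2$-cells $w,w'$ of $D$, we write
$D(w,w')$ for the \oo-category whose objects are the $3$-cells $w\to w'$.
\end{paragr}

\begin{paragr}
Let $\opCat k$ be the category of \oo-categories whose cells of dimension
$>k$ are invertible, so that $\opCat\oo=\oCat$. It carries the folk model
structure, whose weak equivalences and fibrations are those of $\oCat$
(see~\cite{LMW} and~\cite[Section~5]{GM}). All objects are fibrant, so
this structure is right proper. A morphism $f$ is a trivial fibration if
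it is surjective on objects and if, for all parallel cells $x,y$, every
cell $fx\to fy$ is the image of a cell $x\to y$. Two \oo-categories are
\emph{equivalent} if a zigzag of weak equivalences connects them.
\end{paragr}

\begin{paragr}\label{par:abel}
The abelianization $\lambda D$ is the chain complex generated in degree
$n$ by the $n$-cells of $D$, with relations $[x\comp i y]=[x]+[y]$ and
with differential target minus source. The functor $\lambda$ is left
Quillen, and if $D$ is free on an \ook k-polygraph, then the generators
form a basis of $\lambda D$~\cite[Section~6]{GM}. A \emph{resolution} of
$C$ in $\opCat k$ is a trivial fibration $R\to C$ with $R$ free in this
sense, and $\Hop k_n(C)=\Ho_n(\lambda R)$.

For an abelian group $A$, let $\Ho^n(\lambda D;A)$ be the cohomology of
$\mathrm{Hom}(\lambda D,A)$. Let $\B^nA$ be the $n$-category with one cell
in each dimension $<n$ and with $A$ as its group of $n$-cells. It is the
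image of $A$, placed in degree $n$, under the right adjoint of $\lambda$.
Thus an $n$-cocycle is a morphism $D\to\B^nA$, and for cofibrant $D$ a
cohomology class is such a morphism in the homotopy category. A surjection
$A\to A'$ induces a fibration $\B^nA\to\B^nA'$.
\end{paragr}

\subsection{Small categories}

\begin{paragr}\label{par:chaotic}
For a small category $X$, we write $\Ho^*(X;A)$ for the cohomology of its
classifying space. Cochains are functions of composable sequences of
arrows, and $\delta$ is the coboundary. Every $2$-cocycle is cohomologous
to a \emph{normalized} one, which vanishes when an argument is an
identity.

Call $X$ \emph{strongly connected} if it is nonempty and has no empty
hom-set. In that case, a cocycle of positive degree that depends only on
the objects visited by a sequence is the coboundary of a cochain with the
same property. Indeed, it is a cocycle on the category with the same
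objects and exactly one arrow in each hom-set, which is contractible.
\end{paragr}

\begin{paragr}
By a \emph{cubical complex} we mean a precubical set, or its realization.
Its edges are directed. Its \emph{path category} $\pcat K$ has the
vertices as objects and is generated by the edges, subject to the
commutativity of every square of $K$. The functor $\pcat$ takes products
of complexes to products of categories. In particular, the path category
of a product of subdivided intervals is a poset. Inverting all arrows of
$\pcat K$ gives the fundamental groupoid of $K$ on its vertices.
\end{paragr}

\section{The collapsing theorem}\label{sec:collapse}

\subsection{Twisting by a cocycle}

\begin{paragr}\label{par:twist}
Let $c$ be a normalized $2$-cocycle on a category $X$, with values in $A$.
We define a $3$-category $T(c)$ whose underlying category is $X$. For any
parallel arrows $f,g$, the $2$-cells $f\to g$ are the elements of $A$. The
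composition $\comp1$ is addition, and for $a\colon f\to g$ and
$a'\colon f'\to g'$ we set
\[
  a\comp0 a'=a+a'+c(f,f')-c(g,g').
\]
This operation is associative because $c$ is a cocycle, and unital because
$c$ is normalized. The exchange rule holds because the intermediate values
of $c$ cancel. Finally, there is exactly one $3$-cell $a\to b$ between any
two parallel $2$-cells. Assigning $b-a$ to it defines a cocycle
\[
  \chi\colon T(c)\to\B^3A.
\]
All cells of $T(c)$ above dimension $1$ are invertible. If $X$ is strongly
connected, then $T(c)\to\Term$ is a trivial fibration, where $\Term$ is
the terminal \oo-category.
\end{paragr}

\subsection{Cohomology of a collapse}

\begin{definition}
Let $X$ be a strongly connected category and $1\leq l\leq\oo$. A
\emph{collapse} of $X$ in $\opCat l$ is an \ook l-category $Y$, obtained
from $X$ by freely adjoining cells of dimensions $2,3,\dots$ in turn, such
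that $Y\to\Term$ is a trivial fibration.
\end{definition}

Collapses exist: at each stage, adjoin one generator for every pair of
parallel cells.

\begin{theorem}\label{thm:collapse}
For every collapse $Y$ of $X$ there is an isomorphism
\[
  \Phi\colon\Ho^2(X;A)\to\Ho^3(\lambda Y;A),
\]
natural in $A$. If $c$ is a normalized cocycle on a category $X'$ and
$F\colon Y\to T(c)$ extends a functor $\rho\colon X\to X'$, then
$\Phi(\rho^*[c])$ is the class of the pullback of $\chi$ along $F$.
\end{theorem}

\begin{proof}
In $Y$, any two parallel cells are joined by a cell. So a $3$-cocycle on
$\lambda Y$ amounts to a function $\phi$ of pairs of parallel $2$-cells
satisfying
\[
 \phi(\alpha,\beta)+\phi(\beta,\gamma)=\phi(\alpha,\gamma),\qquad
 \phi(\alpha\comp i\alpha',\beta\comp i\beta')
   =\phi(\alpha,\beta)+\phi(\alpha',\beta')
\]
for $i=0,1$. Call a \emph{weight} for a $2$-cochain $c$ on $X$ a function
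$\mu\colon Y_2\to A$ such that
\begin{align}
 \mu(\alpha\comp1\beta)&=\mu(\alpha)+\mu(\beta),\label{eq:w1}\\
 \mu(\alpha\comp0\alpha')&=\mu(\alpha)+\mu(\alpha')+c(f,f')-c(g,g'),
 \label{eq:w0}
\end{align}
where $\alpha\colon f\to g$ and $\alpha'\colon f'\to g'$. A weight defines
a cocycle $\phi_\mu(\alpha,\beta)=\mu(\beta)-\mu(\alpha)$. The
coboundaries are exactly the cocycles defined by weights for $0$.

Every $2$-cocycle $c$ has a weight. If $c$ is normalized, extend the
inclusion $X\to T(c)$ to $Y$, which is possible since $T(c)\to\Term$ is a
trivial fibration, and take the effect on $2$-cells. If $c=\delta\theta$,
that is $c(f,f')=\theta(f)+\theta(f')-\theta(ff')$, take
\[
  \mu_\theta(\alpha)=\theta(g)-\theta(f),
\]
for which $\phi_{\mu_\theta}=0$. Weights can be added, which settles the
general case. It follows that $\Phi[c]=[\phi_\mu]$ is a well defined
homomorphism, natural in $A$, and that the last assertion holds.

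For injectivity, suppose that $\phi_\mu$ is a coboundary. Subtracting a
weight for $0$, we may assume $\phi_\mu=0$. Then $\mu(\alpha)$ depends
only on the source and target of $\alpha$, and \eqref{eq:w1} shows that
$\mu=\mu_\theta$ for some $\theta$. Hence $0$ is a weight for
$c-\delta\theta$. By \eqref{eq:w0} this cocycle depends only on objects,
so it is a coboundary by~\ref{par:chaotic}.

For surjectivity, let $\phi$ be a cocycle. In each hom-set of $X$ choose
an arrow $f_0$, and for each $f$ in this hom-set choose a $2$-cell
$\sigma_f\colon f_0\to f$. For $\alpha\colon f\to g$ put
\[
  \mu(\alpha)=\phi(\sigma_g,\sigma_f\comp1\alpha).
\]
The two identities satisfied by $\phi$ give \eqref{eq:w1} and
$\mu(\beta)-\mu(\alpha)=\phi(\alpha,\beta)$. By the latter equality, the
quantity
\[
  \mu(\alpha\comp0\alpha')-\mu(\alpha)-\mu(\alpha')
\]
depends only on $(f,f')$ and $(g,g')$. By \eqref{eq:w1} and the exchange
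rule, it is additive under $\comp1$. It is therefore of the form
$c(f,f')-c(g,g')$, and $\mu$ is a weight for this cochain $c$. Computing
$\mu(\alpha\comp0\alpha'\comp0\alpha'')$ in the two possible ways shows
that $\delta c$ depends only on objects. By~\ref{par:chaotic},
$\delta c=\delta c'$ for some $c'$ depending only on objects. Then $c-c'$
is a cocycle with weight $\mu$, and $\Phi[c-c']=[\phi]$.
\end{proof}

\section{Aspherical path categories}\label{sec:path}

\subsection{A complex in a torus}

\begin{paragr}
Let $G$ be a finitely presented group. Triangulating its presentation
complex, we construct a finite connected simplicial complex $\Delta$ with
fundamental group $G$ and vertex set $\{1,\dots,n\}$; we may assume
$n\geq3$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$ and let
$\ee=e_1+\dots+e_n$. For a simplex $\sigma$ of $\Delta$, let $L_\sigma$ be
the set of $x\in\Z^n$ such that
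\begin{equation}\label{eq:constraints}
  x_i-x_j\leq n\quad\text{for all }i,j,\qquad
  x_i-x_j\leq-1\quad\text{for }i\notin\sigma,\ j\in\sigma.
\end{equation}
This set is closed under coordinatewise maxima and invariant under
translation by $\ee$. For $L\subseteq\Z^n$, let $K(L)$ be the complex of
all cubes of the standard grid of $\R^n$ whose vertices lie in $L$, with
edges directed by increasing coordinates.
\end{paragr}

\begin{lemma}\label{lemma:lattice}
Let $L=L_{\sigma_1}\cap\dots\cap L_{\sigma_m}$, for distinct simplices
$\sigma_1,\dots,\sigma_m$ with $m\geq1$. Then $L$ is nonempty if and only
if these simplices are totally ordered by inclusion. In that case
$\pcat K(L)$ is the poset $L$, and $K(L)$ is connected and simply
connected.
\end{lemma}

\begin{proof}
Two incomparable simplices impose $x_i<x_j<x_i$ for some $i,j$. If the
simplices form a chain, the sum of their characteristic vectors lies in
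$L$.

Let $x<y$ in $L$ and let $I=\{i\mid x_i<y_i\}$. We claim that
$x+e_i\in L$ for some $i\in I$. If $i\in I$ and $x+e_i\notin L$, then one
of the constraints on some $x_i-x_j$ is an equality at $x$. Since $y$
satisfies this constraint, $j\in I$. If this happened for all $i\in I$, we
would get a cycle of at most $n$ indices whose successive differences
$x_i-x_j$ are all $n$ or $-1$. Such numbers cannot add up to $0$, which
proves the claim. By induction there is a directed path from $x$ to $y$.

If two such paths begin with different steps $e_i$ and $e_j$, then
$x+e_i+e_j$ lies in $L$ and below $y$. Using the square on these two
steps, an induction on length shows that the paths are equal in
$\pcat K(L)$. So $\pcat K(L)=L$. This poset is directed, so inverting its
arrows gives a connected groupoid with trivial vertex groups.
\end{proof}

\begin{paragr}\label{par:K}
Put $\widetilde K=\bigcup_\sigma K(L_\sigma)$. By
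Lemma~\ref{lemma:lattice}, the nerve of this cover is the barycentric
subdivision of $\Delta$, and all nonempty intersections are connected and
simply connected. Under these hypotheses a complex and the nerve of its
cover have the same $\pi_0$ and $\pi_1$~\cite{Bjo}. So $\widetilde K$ is
connected with fundamental group $G$.

Let $N=2n+2$ and $\T=\R/N\Z$, and let $K$ be the image of $\widetilde K$
in $\T^n$. It is a finite cubical complex. The coordinates of a point of
$\widetilde K$ differ by at most $n$, so two points have the same image
exactly when they differ by an integer multiple of $N\ee$. Thus
$\widetilde K\to K$ is an infinite cyclic covering.
\end{paragr}

\begin{proposition}\label{prop:aspherical}
The fundamental group of $K$ is $G\times\Z$, and the functor from
$\pcat K$ to the fundamental groupoid of $K$ induces a homotopy
equivalence of classifying spaces.
\end{proposition}

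\begin{proof}
For a vertex $x$ of $\widetilde K$, consider the unique arrow
$x\to x+N\ee$ in the intersection of all the $L_\sigma$ containing $x$. It
projects to an endomorphism $z$ of the corresponding object of $\pcat K$,
independent of the lift $x$. An edge $f\colon x\to y$ lies in some
$K(L_\sigma)$. Let $g$ be the arrow $y\to x+N\ee$ of $L_\sigma$. By
Lemma~\ref{lemma:lattice}, $fg=z$ and $gf=z$ in $\pcat K$, whence $zf=fz$.

So $z$ commutes with all arrows, and for every arrow $f$ there are $g$ and
$m$ such that $fg=z^m$ and $gf=z^m$. The fundamental groupoid is therefore
obtained by inverting $z$. Its arrows have the form $fz^{-m}$, and two
parallel arrows $f,f'$ of $\pcat K$ become equal if and only if
$fz^m=f'z^m$ for some $m$. The element $z$ is central in $\pi_1K$ and maps
to a generator of $\pi_1K/\pi_1\widetilde K\cong\Z$. Hence
$\pi_1K\cong G\times\Z$.

Fix a vertex $x$, and consider the comma category of pairs $(y,\gamma)$,
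where $y$ is an object of $\pcat K$ and $\gamma\colon x\to y$ is an arrow
of the groupoid. Each object maps to $(x,z^m)$ for all large $m$, and any
two parallel morphisms are coequalized by a power of $z$. This category is
filtered, hence contractible. We conclude by Quillen's
Theorem~A~\cite{Qui}.
\end{proof}

\subsection{Subdivision}

The complex $K$ is a complement of open boxes. The next section requires
that moving along one edge should affect at most one box, and we now
arrange this.

\begin{paragr}\label{par:subdiv}
Let $b=b_1\times\dots\times b_n$ range over the open cells of the unit
grid of $\T^n$ that are not in $K$. Let $I_{b,i}\subset\T$ be the open
star of $b_i$, an open arc of length $1$ or $2$. Then $K$ is the
complement of the union of the boxes $\prod_iI_{b,i}$.

In the $i$th circle, cut each edge $[a,a+1]$ into consecutive
\emph{segments}, in the following order:
\begin{itemize}
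\item one \emph{entering} segment for each $b$ such that $I_{b,i}$ begins
at $a$;
\item one \emph{middle} segment $[a',a'']$;
\item one \emph{leaving} segment for each $b$ such that $I_{b,i}$ ends at
$a+1$.
\end{itemize}
Let $J_{b,i}\subseteq I_{b,i}$ be the open arc from the beginning of the
entering segment for $b$ to the end of the leaving segment for $b$. Define
\[
  K'=\T^n\smallsetminus\bigcup_b\ \prod_iJ_{b,i}.
\]
This is a subcomplex of the subdivided torus, and it contains $K$.

Let $\kappa\colon\T^n\to\T^n$ act on each coordinate by contracting
$[a,a']$ to $a$, contracting $[a'',a+1]$ to $a+1$, and stretching
$[a',a'']$ onto $[a,a+1]$. The preimage of $I_{b,i}$ is contained in
$J_{b,i}$, so $\kappa(K')\subseteq K$. We obtain a functor
$\kappa\colon\pcat K'\to\pcat K$.
\end{paragr}

\begin{lemma}\label{lemma:subdiv}
The functor $\kappa$ induces a homotopy equivalence of classifying spaces.
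\end{lemma}

\begin{proof}
Subdividing edges defines $\iota\colon\pcat K\to\pcat K'$, with
$\kappa\circ\iota=\mathrm{id}$. To \emph{relax} a coordinate is to move it
within some $[a,a']$ towards $a$, or within some $[a'',a+1]$ towards
$a+1$. A coordinate outside $J_{b,i}$ stays outside when it is relaxed.
So, for a cube $Q$ of $K'$, the points obtained from $Q$ by relaxing
coordinates form a product of intervals $\widehat Q\subseteq K'$.

Let $\eta$ act on each coordinate by fixing $[a,a']$, stretching
$[a',a'']$ onto $[a',a+1]$, and contracting $[a'',a+1]$ to $a+1$. The sets
$Q$, $\kappa Q$ and $\eta Q$ all lie in $\widehat Q$, whose path category
is a poset. Taking squares for $Q$ shows that $\eta$ induces an
endofunctor of $\pcat K'$. Taking a vertex $x$ gives arrows
$x\to\eta x\leftarrow\kappa x$. Taking edges shows that these arrows are
natural. Thus $\iota\circ\kappa$ is joined to the identity by a zigzag of
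natural transformations.
\end{proof}

\begin{paragr}\label{par:flags}
For a vertex $x$ of $K'$, choose a lift $y\in\widetilde K$ of $\kappa x$
and put, for $1\leq i<n$,
\[
  \epsilon_i(x)=\Bigl\lceil\frac{y_i}{N}\Bigr\rceil
     -\Bigl\lceil\frac{y_{i+1}-n-1}{N}\Bigr\rceil.
\]
This does not depend on the lift. The difference of the two numerators
lies between $1$ and $N-1$, so $\epsilon_i(x)\in\{0,1\}$. Along an edge of
$K'$, the number $\epsilon_i$ increases by $1$ when coordinate $i$ crosses
the middle segment of $[0,1]$. It decreases by $1$ when coordinate $i+1$
crosses the middle segment of $[n+1,n+2]$. Otherwise it is constant. No
cube of $K'$ has both of these segments as sides, since $\epsilon_i$ would
take three values on it.
\end{paragr}

\section{Realization theorem}\label{sec:real}

\subsection{Registers}

\begin{paragr}
Consider a row of \emph{registers} $1,\dots,M$, each with a finite set of
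\emph{states}. Let $B$ be the free $2$-category with objects $0,\dots,M$,
with two $1$-generators $\ell_r^-,\ell_r^+\colon r-1\to r$ for each
register $r$, and with one $2$-generator $\ell_r^-\to\ell_r^+$ for each
state of $r$. Each hom-category of $B$ is a product of one factor per
register. A $2$-cell is therefore a \emph{word} $w=(w_r)$ indexed by an
interval of registers. Each letter $w_r$ is either a state of $r$ or a
\emph{sign} $\pm$, standing for the identity of $\ell_r^\pm$.

The composition $\comp0$ is concatenation, and $\comp1$ is computed
letterwise. The composable pairs of letters are $(-,-)$, $(-,\alpha)$,
$(\alpha,+)$ and $(+,+)$, where $\alpha$ is a state, with composites $-$,
$\alpha$, $\alpha$ and $+$. Parallel words have the same interval and the
same signs in the same places.
\end{paragr}

\begin{paragr}\label{par:fit}
Let $D$ be an \oo-category that agrees with $B$ in dimensions $\leq2$, and
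let $g$ be a cell of dimension $\geq3$, whose $2$-source $v$ is a word on
an interval $I$. We say that $g$ \emph{occupies} the registers where $v$
has a state. We say that $g$ \emph{fits} in a word $w$ if the interval of
$w$ contains $I$ and, for each $r\in I$, either $w_r=v_r$, or $v_r$ is a
sign and $w_r$ is a state. In that case there are unique words such that
$w=a\comp0(x\comp1v\comp1y)\comp0a'$, and we set
\[
  g[w]=a\comp0(x\comp1g\comp1y)\comp0a'.
\]
By the exchange rule, the cells $g[w]$ are closed under $\comp0$ and
$\comp1$ with words, and for $j<2$ a composite $g\comp jh$ has the form
$g[w]\comp2h[w']$.

Order the letters by $-<\alpha<+$ for all states $\alpha$. Call two cells
\emph{separated} if they occupy disjoint sets of registers and if, on the
intersection of their intervals, the $2$-source of one is letterwise less
than or equal to that of the other.
\end{paragr}

\begin{lemma}\label{lemma:commute}
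If $g$ and $h$ are separated and both fit in $w$, then
\[
  g[w]\comp2h[w']=h[w]\comp2g[w''],
\]
where $w'$ and $w''$ are the $2$-targets of $g[w]$ and $h[w]$.
\end{lemma}

\begin{proof}
Say that $g$ is the smaller one. Pad both cells with signs, to get cells
$\bar g$ and $\bar h$ on the interval of $w$. Use the letter of $w$ where
it is a sign; elsewhere use $-$ for $g$ and $+$ for $h$. Since both cells
fit in $w$, the inequality now holds on the whole interval. Working one
register at a time, we find words $x,y,z$ such that
$x\comp1\bar g\comp1y\comp1\bar h\comp1z$ is defined and has $2$-source
$w$. By the exchange rule, both sides of the equation are equal to this
cell.
\end{proof}

\subsection{The polygraph}

\begin{paragr}
We return to the complex $K'$ of~\ref{par:subdiv}, and take the following
registers:
\begin{itemize}
\item a \emph{counter} for each $1\leq i\leq n$, with states $0,1$;
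\item a \emph{flag} for each $1\leq i<n$, with states $0,1$;
\item for each $b$, a \emph{block} of consecutive registers
$(b,1),\dots,(b,n)$, with states $0,1,2$.
\end{itemize}
A \emph{step} is the passage of one register from a state to the next.
The \emph{gate} $(b,i)$ is the pair formed by the step $1\to2$ of the
register $(b,i)$ and the step $0\to1$ of the register $(b,i+1)$, indices
being read modulo $n$. The gates partition the steps of the blocks.
\end{paragr}

\begin{paragr}
We adjoin to $B$ the following $3$-generators:
\begin{itemize}
\item $s_{i,v}$, for each vertex $v$ of the $i$th subdivided circle,
performing the step of the $i$th counter;
\item $t_{i,0}$ and $t_{i,1}$, each performing the step of the $i$th flag;
\item $p_{b,i}$ and $q_{b,i}$, performing respectively the two steps of
the gate $(b,i)$;
\item $u_{b,i}$, performing both steps of this gate.
\end{itemize}
The source and target of a generator are words on the smallest interval
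containing the registers concerned. The only generators with unoccupied
registers in their interval are the $u_{b,n}$, and we give them the sign
$-$ there.
\end{paragr}

\begin{paragr}
For each segment $v\to v'$ of the $i$th circle we adjoin one
$4$-generator, called a \emph{move of index $i$}. Its source and target
are given by this table.
\[
\begin{array}{l|l|l}
\text{segment}&\text{source}&\text{target}\\ \hline
\text{entering, for }b& s_{i,v},\ p_{b,i},\ q_{b,i}& s_{i,v'},\ u_{b,i}\\
\text{leaving, for }b& s_{i,v},\ u_{b,i}& s_{i,v'},\ p_{b,i},\ q_{b,i}\\
\text{middle of }[0,1],\ i<n& s_{i,v},\ t_{i,0}& s_{i,v'},\ t_{i,1}\\
\text{middle of }[n+1,n+2],\ i>1& s_{i,v},\ t_{i-1,1}&s_{i,v'},\ t_{i-1,0}\\
\text{any other middle segment}& s_{i,v}& s_{i,v'}
\end{array}
\]
Each entry denotes the $\comp2$-composite of the listed generators,
whiskered to the whole row of registers. On all registers that the move
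does not occupy, we use the sign $+$ if $i<n$ and the sign $-$ if $i=n$.
The two entries in a line perform the same steps, so they are parallel,
and we say that the move performs these steps. Let $D$ be the free
$4$-category on the finite polygraph so defined.
\end{paragr}

\begin{lemma}\label{lemma:separated}
Two generators of dimension $\geq3$ that occupy disjoint sets of registers
are separated, unless both are moves.
\end{lemma}

\begin{proof}
This is clear if the interval of one of them is a single register. So let
one of them be $u_{b,j}$, and let the other, $h$, be some $u_{b',j'}$ or a
move. We may assume that their intervals meet. Note that all the signs of
$h$ are equal. If $j<n$, then $u_{b,j}$ occupies its whole interval, so
the two are separated. If $j=n$, then $u_{b,n}$ occupies the two ends of
its block and has the sign $-$ in between. It is therefore less than or
equal to $h$ if $h$ has no sign $-$. In the remaining case $h$ is a move
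of index $n$. As it cannot perform the gate $(b,n)$, it has the sign $-$
on the whole block, and so is less than or equal to $u_{b,n}$.
\end{proof}

\subsection{Configurations}

\begin{paragr}
A \emph{schedule} from a word $w$ is a sequence $g_1,\dots,g_m$ of
generators of dimension $\geq3$ such that $g_1$ fits in $w$, $g_2$ fits in
the $2$-target of $g_1[w]$, and so on. Its \emph{composite} is the
$\comp2$-composite of these whiskered generators. No step is performed
twice in a schedule. A \emph{configuration} is a pair $(w,S)$, where $S$
is the set of members of some schedule from $w$.

The configurations with $d$ moves are the $d$-cubes of a finite cubical
complex $\KK$. The faces of a cube are obtained by replacing a move with
the generators of its source or of its target. Write $\KK(w,w')$ for the
subcomplex of configurations leading from $w$ to $w'$.
\end{paragr}

\begin{proposition}\label{prop:homs}
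For parallel words $w,w'$, we have $D(w,w')\cong\pcat\KK(w,w')$.
\end{proposition}

\begin{proof}
Configurations can be composed in the directions $0$, $1$ and $2$: compose
their boundaries and take the union of their sets of generators. The
concatenation of two schedules is a schedule for this union. These
operations are maps from products of cubical complexes, and they are
associative, are unital and satisfy the exchange rule. Hence the
categories $\pcat\KK(w,w')$ are the hom-categories of a $4$-category that
agrees with $B$ in dimensions $\leq2$. By freeness, there is a morphism
$F$ from $D$ to this $4$-category, sending each generator to the
configuration that it forms on its own.

Two schedules of a configuration order in the same way any two generators
occupying a common register. They are therefore related by transpositions
of consecutive generators occupying disjoint sets of registers. If there
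is at most one move, Lemmas~\ref{lemma:commute} and~\ref{lemma:separated}
show that they have the same composite. This assigns a $3$-cell to each
vertex of $\KK$ and a $4$-cell to each edge. Given a square, choose a
schedule for it. By the exchange rule for $\comp2$ and $\comp3$, its
composite equals the composite of the edges along either side of the
square. We thus get a functor $F'\colon\pcat\KK(w,w')\to D(w,w')$ with
$F\circ F'=\mathrm{id}$.

By~\ref{par:fit} and the exchange rule, every $3$-cell of $D$ is the
composite of a schedule, and every $4$-cell is a $\comp3$-composite of
composites of schedules with one move each. So $F'$ is surjective, hence
an isomorphism.
\end{proof}

From now on, $w_0$ is the word in which every register has the state $0$,
and $w_1$ is the word in which every register has its last state.

\begin{lemma}\label{lemma:schedule}
Let $S$ be a set of generators performing every step exactly once. Then
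$(w_0,S)$ is a configuration if and only if, for every $b$, there is an
$i$ such that $p_{b,i},q_{b,i}\in S$.
\end{lemma}

\begin{proof}
Since $w_0$ has no signs, an ordering of $S$ is a schedule exactly when
the first step of each register $(b,i+1)$ precedes its second step. These
steps belong to the gates $(b,i)$ and $(b,i+1)$ respectively. A gate is
performed either by $p_{b,i}$ and $q_{b,i}$, or by a single generator, and
no generator is involved in two gates. So the precedence conditions
contain a cycle exactly when, in some block, every gate is performed by a
single generator.
\end{proof}

\begin{theorem}\label{thm:real}
One connected component of the category $D(w_0,w_1)$ is isomorphic to
$\pcat K'$. The $4$-category $D$ has only finitely many cells outside this
component.
\end{theorem}

\begin{proof}
Let $Q=\prod Q_i$ be an open cell of $K'$, so that each $Q_i$ is a vertex
or an open segment. We define a set $S(Q)$ of generators. For each $i$ it
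contains $s_{i,v}$ if $Q_i$ is a vertex $v$, and the move of $Q_i$ if
$Q_i$ is a segment. A gate $(b,i)$ not performed by these moves is
performed by $u_{b,i}$ if $Q_i\subseteq J_{b,i}$, and by
$p_{b,i},q_{b,i}$ otherwise. If the step of the $i$th flag is not
performed by a move, then $\epsilon_i$ is constant on the vertices of $Q$,
and we use $t_{i,\epsilon_i}$.

By~\ref{par:flags}, every step is performed exactly once. The gate $(b,i)$
is performed by a single generator if and only if $Q_i\subseteq J_{b,i}$.
Thus the condition of Lemma~\ref{lemma:schedule} says precisely that $Q$
avoids all the boxes $\prod_iJ_{b,i}$, and $(w_0,S(Q))$ is a
configuration. This assignment is injective and commutes with faces, so it
embeds $K'$ in $\KK(w_0,w_1)$.

Consider a cube of $\KK$ with a vertex in $K'$. It has at most one move of
each index, because of the counters, so it determines a cell $Q$ of the
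subdivided torus. Its gates are performed as above, so $Q$ lies in $K'$ by
Lemma~\ref{lemma:schedule}, and the cube is $S(Q)$. Since $K'$ is
connected by Lemma~\ref{lemma:subdiv}, it is a component of $\KK$. The
first assertion now follows from Proposition~\ref{prop:homs}.

For the second, it is enough to show that every nonempty closed directed
path in the finite complex $\KK$ lies in $K'$. Along such a path, the
generators $s_{i,v}$ force the moves of index $i$ to go around the $i$th
circle a whole number $m_i$ of times. The generator $t_{i,1}$ is created
$m_i$ times and removed $m_{i+1}$ times, so $m_i=m_{i+1}$. Hence every
move occurs. In particular all steps are performed, and the path lies in
$\KK(w_0,w_1)$.

The generators $s_{i,v}$ assign to each vertex of the path a position $x$
in the torus. The generator $u_{b,i}$ is created by the entering move and
removed by the leaving move, and no other move affects it. So it is
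present exactly when $x_i\in J_{b,i}$. By Lemma~\ref{lemma:schedule}, the
positions then trace a path in $K'$. If $t_{i,\epsilon}$ is the generator
on the $i$th flag, then $\epsilon-\epsilon_i(x)$ is constant along the
path, by~\ref{par:flags}. It is zero just after $t_{i,1}$ is created, so
it is always zero. Thus every vertex of the path is of the form $S(x)$.
\end{proof}

\section{Undecidability theorems}\label{sec:undec}

\subsection{Replacing the infinite component}

\begin{paragr}\label{par:replace}
Let $X_0\cong\pcat K'$ be the component given by Theorem~\ref{thm:real}.
Its cells perform every step of every register, while each generator of
dimension $\geq3$ performs at least one step. So, in the directions $0$,
$1$ and $2$, the cells of $X_0$ can only be composed with the units for
these compositions.

Given a morphism from $X_0$ to an \oo-category $Y$, we may therefore form
an \oo-category $D[Y]$ by putting $Y$ in the place of $X_0$. A $j$-cell of
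$Y$ becomes a $(j+3)$-cell, and a composite of other cells that used to
lie in $X_0$ is replaced with its image in $Y$. A morphism $D[Y]\to Z$
amounts to a morphism $f\colon D\to Z$ together with an extension to $Y$
of the induced morphism $X_0\to Z(fw_0,fw_1)$.

Consequently, if $4\leq k\leq\oo$ and $Y$ is obtained from $X_0$ by freely
adjoining cells in $\opCat{k-3}$, then $D[Y]$ is free on an
\ook k-polygraph. Here $\oo-3=\oo$. It is also clear that a trivial
fibration $Y\to Y'$ under $X_0$ induces a trivial fibration
$D[Y]\to D[Y']$.
\end{paragr}

\begin{definition}
We set $C_G=D[\Term]$.
\end{definition}

By Theorem~\ref{thm:real}, $C_G$ is a finite $4$-category. Its tables can
be computed from the presentation of $G$: construct $\KK$, list the
finitely many directed paths outside $K'$, and identify them along
squares.

\begin{paragr}\label{par:rho}
By Proposition~\ref{prop:aspherical} and Lemma~\ref{lemma:subdiv}, there
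is a functor
\[
  \rho\colon X_0\to G\times\Z
\]
inducing a homotopy equivalence of classifying spaces. It can be found
effectively, by choosing a spanning tree of $K$ and searching for an
isomorphism between the finitely presented groups $\pi_1K$ and
$G\times\Z$.

Let $X$ be obtained from $X_0$ by freely adjoining one arrow for each
ordered pair of objects. It is strongly connected. Extend $\rho$ to $X$ by
sending the new arrows to the unit.
\end{paragr}

\begin{lemma}\label{lemma:H2}
The map $\rho^*\colon\Ho^2(G\times\Z;A)\to\Ho^2(X;A)$ is an isomorphism.
\end{lemma}

\begin{proof}
Its composite with the restriction to $X_0$ is an isomorphism, so it is
enough to see that this restriction is injective. A normalized cocycle $c$
on $X$ defines a category over $X$, with arrows $(f,a)$ and composition
$(f,a)(f',a')=(ff',a+a'+c(f,f'))$. The cocycle is a coboundary if and only
if the projection has a section. A section over $X_0$ extends to $X$, by
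lifting the free arrows arbitrarily.
\end{proof}

\subsection{The homology theorem}

\begin{theorem}\label{thm:homology}
There is an algorithm which, given a finite presentation of a group $G$,
constructs a finite $4$-category $C_G$ such that
\[
  \Hop k_6(C_G)\cong\Ho_2(G\times\Z)\cong\Ho_2(G)\oplus\Ho_1(G)
\]
for all $4\leq k\leq\oo$.
\end{theorem}

\begin{proof}
Let $Y$ be a collapse of $X$ in $\opCat{k-3}$. By~\ref{par:replace},
$R=D[Y]\to C_G$ is a resolution in $\opCat k$. Its generators of dimension
$\geq5$ are those of $Y$. So the part of $\lambda R$ in degrees $\geq5$ is
the part of $\lambda Y$ in degrees $\geq2$, shifted by $3$. By
Theorem~\ref{thm:collapse} and Lemma~\ref{lemma:H2}, we get
\begin{equation}\label{eq:H6}
  \Ho^6(\lambda R;A)\cong\Ho^3(\lambda Y;A)\cong\Ho^2(G\times\Z;A),
\end{equation}
naturally in $A$. For divisible $A$, this reads
\[
  \mathrm{Hom}(\Hop k_6(C_G),A)\cong\mathrm{Hom}(\Ho_2(G\times\Z),A).
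\]
Both sides are left exact in $A$, so this natural isomorphism extends from
injective groups to all abelian groups. The Yoneda lemma gives the first
isomorphism of the statement, and the K\"unneth formula gives the second.
\end{proof}

\begin{corollary}\label{cor:uncomputable}
Let $4\leq k\leq\oo$. No algorithm computes the isomorphism type of
$\Hop k_6(C)$ from a finite $4$-category $C$, even when this group is
known to be finitely generated.
\end{corollary}

\begin{proof}
The groups $\Ho_1(G)$ and $\Ho_2(G)$ are finitely generated, and the first
is computable. Such an algorithm would therefore decide, from a finite
presentation of $G$, whether $\Ho_2(G)=0$. This is impossible by Gordon's
theorem~\cite{Gor}.
\end{proof}

\begin{remark}
In particular, consider any construction that effectively attaches to a
finite $4$-category a chain complex of finitely generated free abelian
groups, for instance the chains on a simplicial or cubical nerve. There is
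a finite $4$-category for which it fails to give the polygraphic homology.
In this sense the comparison theorem of~\cite{GM} has no extension to
$4$-categories.
\end{remark}

\subsection{The equivalence problem}

\begin{paragr}
Let $\Gamma=(\Z/2)^2$, seen as a category with one object, and let $c$ be
the normalized $\Z/2$-valued cocycle $c(x,y)=x_1y_2$ on $\Gamma$. Suppose
given a homomorphism $\psi\colon G\to\Gamma$. The composite
\[
  X_0\xrightarrow{\ \rho\ }G\times\Z\longrightarrow G
     \xrightarrow{\ \psi\ }\Gamma\longrightarrow T(c)
\]
defines a finite $6$-category $C'=D[T(c)]$, with a trivial fibration
$C'\to C_G$. The cocycle of~\ref{par:twist} becomes a morphism
$\chi\colon C'\to\B^6(\Z/2)$. We set
\[
  E=C'\times_{\B^6(\Z/2)}\B^6(\Z/4),\qquad E'=C_G\times\B^6(\Z/2).
\]
These are finite $6$-categories, computable from the presentation of $G$
and from $\psi$.
\end{paragr}

\begin{proposition}\label{prop:criterion}
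The $6$-categories $E$ and $E'$ are equivalent if and only if
$\psi^*[c]\in\Ho^2(G;\Z/2)$ is the reduction of a class with coefficients
in $\Z/4$.
\end{proposition}

\begin{proof}
We say that such a class \emph{lifts}. Let $R=D[Y]$ be the resolution used
in the proof of Theorem~\ref{thm:homology}, with $k=\oo$. Extend the
functor $X\to\Gamma$ to a morphism $Y\to T(c)$. This induces
$p\colon R\to C'$ over $C_G$, and $p$ is a weak equivalence. By the last
assertion of Theorem~\ref{thm:collapse}, the isomorphism \eqref{eq:H6}
takes $[\chi\circ p]$ to the pullback of $\psi^*[c]$ to $G\times\Z$. As
$G$ is a retract of $G\times\Z$, the class $\psi^*[c]$ lifts if and only
if $[\chi\circ p]$ does.

Suppose that it lifts. Since $\lambda R$ is a complex of free groups, the
cocycle $\chi\circ p$ itself lifts to a morphism $R\to\B^6(\Z/4)$.
Subtracting this lift gives an isomorphism
\[
  R\times_{C'}E\cong R\times\B^6(\Z/2).
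\]
The right-hand side has a trivial fibration to $E'$. The left-hand side
has a weak equivalence to $E$, by right properness, because $E\to C'$ is a
fibration by~\ref{par:abel}. So $E$ and $E'$ are equivalent.

Conversely, suppose that they are equivalent. As all objects are fibrant,
there is a span of trivial fibrations $E\leftarrow Z\to E'$. Let $\tau$ be
the reflection of \oo-categories into $4$-categories, which identifies
$4$-cells joined by a zigzag of $5$-cells. It preserves trivial
fibrations, since such zigzags can be lifted. Moreover
$\tau E=\tau E'=C_G$.

Lift the morphism $R\to C_G\to E'$, given by the zero section, to a
morphism $R\to Z$. The composite $R\to\tau Z\to\tau E'=C_G$ is the
resolution of $C_G$, so $R\to\tau Z$ is a weak equivalence. Then so is
$R\to\tau Z\to\tau E=C_G$. Hence the composite
\[
  q\colon R\to Z\to E\to C'
\]
is a weak equivalence. By the definition of $E$, the morphism
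$\chi\circ q$ factors through $\B^6(\Z/4)$. In the homotopy category $q$
is invertible, so $\chi$ and $\chi\circ p$ also factor through
$\B^6(\Z/4)$ there. By~\ref{par:abel}, the class $[\chi\circ p]$ lifts.
\end{proof}

\begin{paragr}
There is a finitely presented torsion-free group $U$ with an undecidable
word problem; Collins and Miller construct one of cohomological dimension
$2$~\cite{CM}. For a word $v$ in its generators and their inverses, put
\[
  G_v=\langle\, U,\ a_1,\ a_2\mid a_1a_2=a_2a_1,\ a_1^2=v\,\rangle.
\]
Define $\psi\colon G_v\to\Gamma$ by sending $U$ to $0$, $a_1$ to $(1,0)$
and $a_2$ to $(0,1)$.
\end{paragr}

\begin{lemma}\label{lemma:groups}
The class $\psi^*[c]\in\Ho^2(G_v;\Z/2)$ lifts if and only if $v\neq1$ in
$U$.
\end{lemma}

\begin{proof}
Suppose that $v=1$, so that $a_1^2=1$, and that a $\Z/4$-valued cocycle
$\hat c$ represents a lift. On the abelian subgroup generated by $a_1$ and
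$a_2$, the expression $\hat c(x,y)-\hat c(y,x)$ is additive in each
variable and depends only on the class of $\hat c$. Its value at
$(a_1,a_2)$ is killed by $2$, so it is even. But it reduces to
$c(\psi a_1,\psi a_2)-c(\psi a_2,\psi a_1)=1$, a contradiction.

If $v\neq1$, then $v$ has infinite order and $G_v$ is an amalgam
$U\ast_\Z\Z^2$. There is a Mayer--Vietoris exact sequence
\[
  \Ho^1(\Z;A)\to\Ho^2(G_v;A)\to\Ho^2(U;A)\oplus\Ho^2(\Z^2;A)\to0,
\]
natural in $A$. Our class restricts to $0$ on $U$, and its restriction to
$\Z^2$ lifts because $\Ho^2(\Z^2;A)=A$. So it differs from a class that
lifts by the image of an element of $\Ho^1(\Z;\Z/2)$. This element lifts
too, because $\Ho^1(\Z;A)=A$.
\end{proof}

\begin{theorem}\label{thm:equiv}
No algorithm decides whether two finite strict $6$-categories are
equivalent.
\end{theorem}

\begin{proof}
From $v$, construct the $6$-categories $E$ and $E'$ attached to
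$(G_v,\psi)$. By Proposition~\ref{prop:criterion} and
Lemma~\ref{lemma:groups}, they are equivalent if and only if $v\neq1$ in
$U$.
\end{proof}

\begin{corollary}\label{cor:zigzag}
There are two equivalent finite strict $6$-categories that are not
connected by any zigzag of weak equivalences between finite
\oo-categories.
\end{corollary}

\begin{proof}
Whether a given morphism of finite $m$-categories is a weak equivalence
can be checked by a finite search. So zigzags of weak equivalences between
finite \oo-categories can be enumerated. If they sufficed, the previous
proof would enumerate the words $v$ with $v\neq1$ in $U$. The words with
$v=1$ can be enumerated as well, so the word problem of $U$ would be
decidable.
\end{proof}

\begin{remark}
We do not claim that the dimensions $4$ and $6$ are the least possible.
We also leave open whether the polygraphic homology groups of a finite
\oo-category are always finitely generated.
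\end{remark}

\end{document}
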